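# Sharp weak continuity and higher integrability up to the boundary for null Lagrangians and quasiconcave integrands

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kałamajska, Krömer and Kružík proved that nonnegative null Lagrangians at the boundary converge weakly in $L^1$, for continuous coefficients on $C^1$ domains. They asked whether an $L\log L$ estimate holds up to the boundary. For bounded measurable coefficients on Sobolev extension domains, we give necessary and sufficient conditions for weak continuity, for Müller-type inequalities and for a Hardy space bound. For continuous coefficients on Lipschitz domains, we show that their boundary condition is necessary and sufficient, find the optimal gain of integrability, and answer their question. The characterization of Müller-type inequalities holds for general integrands with a homogeneous principal part.

## 1. Previous results

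The main theorem of Kałamajska, Krömer and Kružík [KKK, Theorem 3.1] is the following. Let $\Omega$ be a bounded $C^1$ domain, let $1<p<\infty$, and let $f$ be continuous on $\overline\Omega\times\mathbb R^{m\times n}$. Suppose that each $f(x,\cdot)$ is a null Lagrangian of degree at most $p$, and a null Lagrangian at the boundary when $x\in\partial\Omega$. If $u_k\rightharpoonup u$ in $W^{1,p}$ and $f(x,\nabla u_k)\ge0$, then $f(x,\nabla u_k)\rightharpoonup f(x,\nabla u)$ in $L^1(\Omega)$. The corresponding $L\log L$ estimate is posed as an open problem in [KKK, (4.1)].

The strongest related results I know are these.

* **Qualitative results at the boundary.** Krömer [Krö] and Kružík [Kru] characterized weak semicontinuity and boundary concentrations for continuous integrands on smooth domains, using the quasiconvexity at the boundary of Ball and Marsden. See the survey [BK].
* **Interior estimates.** Müller [Mü] proved that nonnegative Jacobians of $W^{1,n}$ maps lie in $L\log L_{\rm loc}$. Hardy space bounds are due to Coifman, Lions, Meyer and Semmes [CLMS]. See [IS] for weaker integrability hypotheses and [IV] for sign-changing Jacobians. Raiţă [R] extended Müller's theorem to $p$-homogeneous quasiconcave integrands. Schiffer [S] obtained the whole scale $L\log^{\alpha+1}L$, $\alpha\in\mathbb R$, for quasiconcave integrands with $p$-growth. In [R, S] the integrand is independent of $x$, and the results are local or concern compactly supported maps.
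* **Global estimates.** For the Jacobian, these are known under conditions on the boundary values of the map [HLMZ].
* **Rough coefficients.** For quadratic forms on $\mathbb R^n$, Maz'ya and Verbitsky [MV] characterized the admissible skew-symmetric coefficients through their divergence.

## 2. New results

Throughout, $n\ge2$ and $1<p<\infty$. The set $\Omega\subset\mathbb R^n$ is bounded and open, and has a bounded linear extension operator $W^{1,p}(\Omega)\to W^{1,p}(\mathbb R^n)$. Maps take values in $\mathbb R^m$ and satisfy **no boundary condition**. We write $f[u]$ for the function equal to $f(x,\nabla u(x))$ in $\Omega$ and to $0$ elsewhere.

A *gauge* is a concave, unbounded, $1$-Lipschitz function $\psi:[0,\infty)\to[0,\infty)$ with $\psi(0)=0$. Put
$$\Phi(t)=t\,\psi(\log^+|t|).$$
We say that $f$ satisfies $(M_\psi)$ if for every $R$ there is $C_R<\infty$ such that
$$\int_\Omega\Phi(f[u]^+)\le\int_\Omega\Phi(f[u]^-)+C_R\qquad\text{whenever }\|u\|_{W^{1,p}(\Omega)}\le R.\tag{$M_\psi$}$$
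For $\psi(s)=s$ and $f[u]\ge0$, this is Müller's estimate on all of $\Omega$.

A bounded nondecreasing function $\omega\ge0$ is *$\psi$-small* if
$$\sup_{0<r<1}\omega(r)\,\psi(\log(1/r))<\infty .$$
When $\psi(s)=s$ we say *log-small*. The property is unchanged if $\omega(r)$ is replaced by $\omega(cr)$.

If $\omega(0+)=0$, then $\omega$ is $\psi$-small for some gauge. Indeed, choose $0=s_0<s_1<\cdots$ with increasing gaps of length at least $1$ and $\omega(e^{-s_j})\le1/j$, and interpolate $\psi(s_j)=j$ linearly.

### Null Lagrangians

Consider the following assumption.

**(N)** The exponent $p$ is an integer with $2\le p\le\min(m,n)$. The function $f(x,\cdot)$ is an affine combination of minors of order at most $p$, with coefficients in $L^\infty(\Omega)$. Its part of order $p$ is denoted by $F$.

For other exponents there are no minors of order $p$, and the theorem of [KKK] reduces to the classical weak continuity of minors.

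**Theorem 1.** Assume (N). Let $\Omega$ be Lipschitz with outer normal $\nu$, and let the coefficients of $F$ be continuous on $\overline\Omega$ with modulus of continuity $\omega$. The following are equivalent.

* (a) For $\mathcal H^{n-1}$-a.e. $x\in\partial\Omega$, $F(x,A+a\otimes\nu(x))=F(x,A)$ for all $A$ and $a$.
* (b) If $u_k\rightharpoonup u$ in $W^{1,p}(\Omega)$, then $f[u_k]\overset*\rightharpoonup f[u]$ as measures on $\overline\Omega$.
* (c) If $u_k\rightharpoonup u$ in $W^{1,p}(\Omega)$ and $F[u_k]\ge0$, then $F[u_k]\rightharpoonup F[u]$ in $L^1(\Omega)$.

Suppose that these hold. Then the convergence in (b) is weak in $L^1(\Omega)$ whenever $(f[u_k]^-)$ is equi-integrable. Moreover, $(M_\psi)$ holds whenever $\omega$ is $\psi$-small.

This gain is optimal for every gauge $\psi$. On the unit ball there is an $F$ satisfying (a), with $\psi$-small modulus, that has the following property. For every nondecreasing $\Theta\ge0$ with $\limsup_{t\to\infty}\Theta(t)/\psi(\log t)=\infty$, some $u\in W^{1,p}$ satisfies
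$$F[u]\ge0,\qquad\int F[u]\,\Theta(F[u])=\infty .$$

By Sprenger's characterization [KKK, §2.2], the hypotheses of [KKK] imply (a). So every integrand covered there enjoys a superlinear bound up to the boundary. Log-Hölder coefficients give $L\log L$, with no continuity assumption on $\nu$.

**Corollary 2 (the problem of [KKK]).** For $A\in\mathbb R^{(n-1)\times n}$ let $\det'A=\det(A_{ij})_{i,j\le n-1}$. Let $\Omega$ be Lipschitz, and let $K\subset\overline\Omega$ be compact and at positive distance from $\{x\in\partial\Omega:\nu(x)\ne e_n\}$. If $n\ge3$ and $\det'\nabla u\ge0$, then
$$\int_K\det{}'\nabla u\,\log^+\det{}'\nabla u\le C\big(K,\|u\|_{W^{1,n-1}(\Omega)}\big),$$
where $C(K,\cdot)$ is continuous. For $n=2$ the estimate is false.

For measurable coefficients or rough domains, condition (a) has no meaning. Its replacement is a linear condition on the distributions $\operatorname{div}(\chi_\Omega D_AF(\cdot,A))$. Define
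$$\delta_F(r)=\sup\ |B|^{-1/p'}\Big|\int_\Omega D_AF(x,A)\cdot\nabla g\,dx\Big| .$$
The supremum is over constant matrices with $|A|\le1$, balls $B\subset\mathbb R^n$ of radius at most $r$, and $g\in W^{1,p}_0(B)$ with $\|\nabla g\|_{L^p(B)}\le1$. The balls may cross $\partial\Omega$.

**Theorem 3.** Assume only (N).

1. The following are equivalent:
   * $\delta_F(0+)=0$;
   * $u\mapsto\int f[u]$ is sequentially weakly upper semicontinuous on $W^{1,p}(\Omega)$;
   * statement (b) of Theorem 1 holds.

   In that case the convergence in (b) is weak in $L^1(\Omega)$ whenever $(f[u_k]^-)$ is equi-integrable.
2. $(M_\psi)$ holds if and only if $\delta_F$ is $\psi$-small.
3. The map $u\mapsto f[u]$ sends bounded subsets of $W^{1,p}(\Omega)$ to bounded subsets of the local Hardy space $h^1(\mathbb R^n)$ if and only if $\delta_F$ is log-small.

For example, let $m=p=n-1\ge2$, $\rho=\operatorname{dist}(\cdot,\mathbb R^n\setminus\Omega)$, and
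$$F[u]=\det(\nabla u^1,\dots,\nabla u^{n-1},\nabla\rho).$$
Since $\nabla\rho=0$ a.e. outside $\Omega$, the Piola identity gives $\delta_F\equiv0$. All three conclusions therefore hold, even on extension domains with fractal boundary.

### General integrands

Now let $f$ and $F$ be Carathéodory functions such that, for some $L$ and some $0<q<p$,
$$\begin{gathered}F(x,tA)=t^pF(x,A)\quad(t\ge0),\qquad|f(x,A)-F(x,A)|\le L(1+|A|)^q,\\ |F(x,A)-F(x,A')|\le L(|A|+|A'|)^{p-1}|A-A'| .\end{gathered}\tag{H}$$
This includes (N). Define
$$\kappa_F(r)=\sup\Big\{\int F[w]:\ B\subset\mathbb R^n\text{ a ball of radius}\le r,\ w\in W_0^{1,p}(B),\ \|\nabla w\|_{L^p(B)}\le1\Big\}\in[0,L].$$

**Theorem 4.** Under (H), $(M_\psi)$ holds if and only if $\kappa_F$ is $\psi$-small.

**Theorem 5.** Assume (H), and let $\Omega$ be of class $C^1$. Let $\omega$ be a common modulus of continuity for $\nu$ and for the functions $F(\cdot,A)\in C(\overline\Omega)$, $|A|\le1$. Suppose that $\omega$ is $\psi$-small. Then $(M_\psi)$ holds if and only if, for all $w\in C_c^\infty(\mathbb R^n)$,
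$$\int_{\mathbb R^n}F(x_0,\nabla w(y))\,dy\le0\ \ (x_0\in\Omega),\qquad\int_{\{y\cdot\nu(x_0)<0\}}F(x_0,\nabla w(y))\,dy\le0\ \ (x_0\in\partial\Omega).\tag{Q}$$

Thus, for log-Hölder data, the global Müller inequality is equivalent to quasiconcavity at zero in the interior and at the boundary. The integrands $\eta(x)F(A)$ with $0\le\eta\in C_c^\infty(\Omega)$ recover the $L\log L$ assertion of [R, Theorem 1].

**Theorem 6.** Assume (H), let $\Omega$ be Lipschitz, and let $\kappa_F$ be log-small. Put $\ell(t)=1+\log^+t$. If $\alpha\in\mathbb R$, $u\in W^{1,1}(\Omega)$, and
$$|\nabla u|^p\ell(|\nabla u|)^\alpha\in L^1(\Omega),\qquad f[u]^-\,\ell(f[u]^-)^{\alpha+1}\in L^1(\Omega),$$
then $f[u]^+\,\ell(f[u]^+)^{\alpha+1}\in L^1(\Omega)$.

For integrands satisfying (H), this extends [S, Theorems 1.1 and 1.2] to the boundary and to $x$-dependence. Schiffer's results for compactly supported maps do not require a homogeneous principal part.

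**Method.** Integrating Lipschitz truncations over their level goes back to Lewis [Le] and is the method of [S]. Here we test with the difference of the truncations at levels $\lambda$ and $\lambda^2$, and integrate against a weight adapted to $\psi$. This reaches the exact threshold, with no Dini condition on $\kappa_F$. Section 5 also uses the ideas of exact atoms [LM] and of atoms with logarithmic cancellation [DY]. We construct the atoms we need directly.

## 3. The basic inequality

Constants may depend on $n,m,p,\Omega,f,F$ and the gauge. For $u\in W^{1,1}(\mathbb R^n)$ put
$$H=(\mathcal M|\nabla u|)^p,$$
where $\mathcal M$ is the centered maximal operator. Then $|\nabla u|^p\le H$ a.e. and $\int H\le C\int|\nabla u|^p$.

We use the standard Lipschitz truncation [AF]. For every $\lambda>0$ there is a $C\lambda^{1/p}$-Lipschitz map $u_\lambda$ on $\mathbb R^n$ such that $u_\lambda=u$ and $\nabla u_\lambda=\nabla u$ a.e. on $\{H\le\lambda\}$. If $u$ is smooth, then $u_\lambda=u$ everywhere on this closed set. In particular, $|\nabla u_\lambda|^p\le C\min(H,\lambda)$ a.e.

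**Lemma 7.** Assume (H). If $0<r\le1$, $w\in W^{1,p}(\mathbb R^n)$ and $|\{w\ne0\}|\le r^{2n}$, then
$$\int F[w]\le C(\kappa_F(r)+r)\int|\nabla w|^p .$$

*Proof.* Apply Hölder's inequality and the $W^{1,1}$ Sobolev inequality to $|w|^p$. This gives
$$\|w\|_p\le C|\{w\ne0\}|^{1/n}\|\nabla w\|_p\le Cr^2\|\nabla w\|_p .$$
Choose Lipschitz functions $\eta_i\ge0$, compactly supported in balls of radius $r$ with bounded overlap, such that $\sum\eta_i^p=1$ and $|\nabla\eta_i|\le C/r$. By homogeneity, $F(x,\nabla w)=\sum_iF(x,\eta_i\nabla w)$. Hence
$$\Big|\int F[w]-\sum_i\int F[\eta_iw]\Big|\le C\int\Big(|\nabla w|+\frac{|w|}r\Big)^{p-1}\frac{|w|}r\le Cr\|\nabla w\|_p^p .$$
Finally,
$$\sum_i\int F[\eta_iw]\le\kappa_F(r)\sum_i\|\nabla(\eta_iw)\|_p^p\le C\kappa_F(r)\|\nabla w\|_p^p.\qquad∎$$

**Lemma 8.** Assume (H). For $u\in W^{1,1}(\mathbb R^n)$ and $s>0$ put
$$T=\log^+H,\qquad S_s=\{s<T\le2s\},\qquad E(s)=e^{s/p}\int_{\{T>s\}}H^{1-1/p}.$$
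If $0<r\le1$ and $|\{T>s\}|\le r^{2n}$, then
$$\int_{S_s}F[u]^+\le\int_{S_s}F[u]^-+C\big(E(s)+E(2s)\big)+C(\kappa_F(r)+r)\int_{S_s}H .\tag{1}$$

*Proof.* Let $a=e^s$, $b=e^{2s}$ and $w=u_b-u_a$. This Lipschitz map vanishes a.e. outside $\{T>s\}$, a set of finite measure. So $w\in W^{1,p}(\mathbb R^n)$, and Lemma 7 applies to it.

On $S_s$ we have $\nabla w=\nabla u-\nabla u_a$. Therefore
$$|\nabla w|^p\le CH,\qquad|F[u]-F[w]|\le Ca^{1/p}H^{1-1/p}\qquad\text{on }S_s.$$
On $\{T>2s\}$ we have $|\nabla w|^p\le Cb\le Cb^{1/p}H^{1-1/p}$. Consequently
$$\int_{S_s}F[u]\le\int F[w]+C(E(s)+E(2s)),\qquad\int|\nabla w|^p\le C\int_{S_s}H+CE(2s).$$
Since $F[u]$ is integrable on $S_s$, Lemma 7 gives (1). ∎

We also need an elementary comparison. If $h\ge1$ and $|g|\le Kh$, then
$$|\Phi(g)-g\,\psi(\log h)|\le|g|\,\big|\log(|g|/h)\big|\le C_Kh.\tag{2}$$
This holds because $\psi$ is $1$-Lipschitz and $t|\log t|$ is bounded on $(0,K]$.

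## 4. Proofs of Theorems 4, 5 and 6

### Theorem 4: sufficiency

Let $\|u\|_{W^{1,p}(\Omega)}\le R$, and extend $u$ to $\mathbb R^n$ with compact support. Choose $N=N(R)\ge1$ so that the function $H$ associated with $v=N^{-1/p}u$ satisfies $\int H\le1$. Then $|\{T>s\}|\le e^{-s}$, so Lemma 8 applies to $v$ with $r=e^{-s/(2n)}$.

On $S_s$ we have $s\ge T/2$. The hypothesis and the concavity of $\psi$ give
$$\kappa_F(r)+r\le\frac C{\psi(s/(2n))}\le\frac{4nC}{\psi(T)}\qquad\text{on }S_s.\tag{3}$$
For a.e. $s>0$ define
$$\mu(s)=\sum_{j\ge0}2^{-j}\psi'(2^{-j}s).$$
Then $0\le\mu\le2$, and a telescoping sum gives
$$\int_{t/2}^t\mu(s)\,ds=\psi(t).$$
A point $x$ lies in $S_s$ exactly when $T(x)/2\le s<T(x)$. Also, by Tonelli's theorem, $\int_0^\infty E(s)\,ds\le p\int H$.

Multiply (1) by $\mu(s)$, use (3), and integrate over $s>0$. All terms are nonnegative, so Tonelli's theorem yields
$$\int F[v]^+\psi(T)\le\int F[v]^-\psi(T)+C\int H .\tag{4}$$

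On $\Omega$ we have $|f[u]|\le C_Re^T$ and $|f[u]-NF[v]|\le C_Re^{qT/p}$. By (2) and $\psi(T)\le T$,
$$|\Phi(f[u])-NF[v]\psi(T)|\le C_Re^T\le C_R(1+H).$$
The same bound holds for the differences of the positive parts and of the negative parts. So (4) implies $(M_\psi)$.

### Theorem 4: necessity

Let $B$ be a ball of radius $r<1$, and let $w\in C_c^\infty(B)$ satisfy $\|\nabla w\|_p\le1$. Let $H$ be associated with $w$. It is bounded, and $\int H\le C$. Put
$$\sigma=n\log(1/r),\qquad\tau=\max(\log^+H,\sigma).$$
Then $\int_Be^\tau\le C$. Arguing as above with (2) on $B$, and using $\nabla w=0$ outside $B$, we get
$$\int_\Omega|\Phi(f[w])-F[w]\psi(\tau)|\le C.\tag{5}$$

Let $s\ge\sigma$, so that $\{\tau\le s\}=\{H\le e^s\}$. The truncation $w_{e^s}$ satisfies $|\nabla w_{e^s}|^p\le CH$. After subtracting its mean over a fixed ball containing $\Omega$, its $W^{1,p}(\Omega)$ norm is bounded independently of $s$, $B$ and $w$. Thus $(M_\psi)$ gives
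$$\int\Phi(f[w_{e^s}])\le C.$$
On $\{H>e^s\}$ we have $|\Phi(f[w_{e^s}])|\le Ce^s(1+\psi(s))$. Using (5) and $e^s|\{H>e^s\}|\le C$, we obtain
$$\int_{\{\tau\le s\}}F[w]\psi(\tau)\le C+C\psi(s)\,e^s|\{H>e^s\}| .$$

Multiply by $\psi'(s)/\psi(s)^2$ and integrate over $s>\sigma$. Since $\int_t^\infty\psi'/\psi^2=1/\psi(t)$, Fubini's theorem turns the left side into $\int F[w]$. As $\psi'\le1$,
$$\int F[w]\le\frac C{\psi(\sigma)}\Big(1+\int_0^\infty e^s|\{H>e^s\}|\,ds\Big)\le\frac C{\psi(\sigma)} .$$
By density, $\kappa_F(r)\le C/\psi(\log(1/r))$. ∎

### Proof of Theorem 5

If $(M_\psi)$ holds, then $\kappa_F(0+)=0$ by Theorem 4. Testing with $r^{1-n/p}w((x-x_0)/r)$ and letting $r\to0$ gives (Q).

Conversely, assume (Q). By Theorem 4 it suffices to prove $\kappa_F(r)\le C\omega(4r)$ for small $r$. Let $B$ be a ball of radius $r$ that meets $\Omega$, and let $w\in C_c^\infty(B)$ satisfy $\|\nabla w\|_p\le1$. If $B\subset\Omega$, freeze $x$ at the center of $B$ and use the first inequality in (Q).

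Otherwise $B\subset B(x_0,2r)$ for some $x_0\in\partial\Omega$. Choose coordinates with $x_0=0$ and $\nu(x_0)=e_n$. For $r$ small, uniformly in $x_0$, the set $\Omega$ coincides in $B(0,2r)$ with a subgraph $\{x_n<h(x')\}$, where
$$|\nabla h|\le\min(1,C\omega(4r))\qquad\text{on }\{|x'|\le2r\}.$$
Put $\tilde w(y)=w(y',y_n+h(y'))$, extended by zero. It is $C^1$ with compact support, so by density it is admissible in (Q). The change of variables preserves volume. Freezing $x$ and using (H), we get
$$\int F[w]\le\int_{\{y_n<0\}}F(x_0,\nabla\tilde w)\,dy+C\omega(4r)\le C\omega(4r).\qquad∎$$

### Proof of Theorem 6

Here constants may also depend on $u$ and $\alpha$. We have $u\in W^{1,\tilde p}(\Omega)$ for all $1\le\tilde p<p$, hence $u\in L^{\hat p}(\Omega)$ for some $\hat p>p$. Local bi-Lipschitz reflections and a partition of unity therefore give a compactly supported extension with $|\nabla u|^p\ell(|\nabla u|)^\alpha\in L^1(\mathbb R^n)$.

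Recall the weak-type estimate
$$|\{\mathcal M|\nabla u|>\lambda\}|\le\frac C\lambda\int_{\{|\nabla u|>\lambda/2\}}|\nabla u| .$$
Integrating it against $\lambda^{p-1}\ell(\lambda)^\alpha\,d\lambda$ over $\lambda>1$ gives $\int_{\{T>1\}}HT^\alpha<\infty$. It also gives some $s_0\ge1$ such that $|\{T>s\}|\le e^{-s/(2p)}$ for $s\ge s_0$. For these $s$, inequality (1) holds with $r=e^{-s/(4np)}$, and $\kappa_F(r)+r\le C/s$.

Multiply (1) by $s^\alpha$ and integrate over $s>s_0$. Since $\int_{s_0}^ts^\alpha e^{s/p}ds\le Ct^\alpha e^{t/p}$, we obtain
$$\int F[u]^+W(T)\le\int F[u]^-W(T)+C\int_{\{T>1\}}HT^\alpha,\qquad W(t)=\int_{t/2}^ts^\alpha\chi_{\{s>s_0\}}\,ds.\tag{6}$$
For $t>2s_0$ we have $W(t)=c_\alpha t^{\alpha+1}$ with $c_\alpha>0$. On $\Omega\cap\{T\le2s_0\}$ all the integrands involved are bounded. Writing $g=f[u]$, it therefore suffices to show
$$\big|g\,\ell(|g|)^{\alpha+1}-F[u]T^{\alpha+1}\big|\le CHT^\alpha\qquad\text{on }\{T>2s_0\}.$$

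On this set $|g|\le CH$. Replacing $F[u]$ by $g$ costs at most $CH^{q/p}T^{\alpha+1}\le CHT^\alpha$. If $|g|\le H^{1/2}$, both remaining terms are bounded by $CH^{1/2}T^{|\alpha+1|}\le CHT^\alpha$. Otherwise $\ell(|g|)$ is comparable to $T$, and the mean value theorem bounds their difference by
$$C|g|\,T^\alpha\big(1+|\log(|g|/H)|\big)\le CHT^\alpha.\qquad∎$$

## 5. Proof of Theorem 3

Assume (N). For $I=(i_1<\dots<i_p)$ write $du^I=du^{i_1}\wedge\dots\wedge du^{i_p}$. Then
$$F[u]=\sum_I\langle a_I,du^I\rangle ,$$
where the $a_I$ are bounded $p$-forms, extended by zero outside $\Omega$.

**Lemma 9.** Let $\gamma$ be a $(p-1)$-form with compact support in a ball $B$ of radius $r$. Suppose that $|\gamma|\le\Lambda r$ and that its distributional differential satisfies $|d\gamma|\le\Lambda$. Then
$$\Big|\int\langle a_I,d\gamma\rangle\Big|\le C\Lambda\,\delta_F(2r)|B| .$$

*Proof.* For a scalar function $\theta$, take $g=\theta e_{i_1}$ and $A=\sum_{l=2}^pe_{i_l}\otimes e_{j_l}$. Then, in $\Omega$,
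$$D_AF(x,A)\cdot\nabla g=\langle a_I,d\theta\wedge dx^{j_2}\wedge\dots\wedge dx^{j_p}\rangle.$$
Summing over components, every $(p-1)$-form $\tilde\gamma\in W_0^{1,p}(2B)$ satisfies
$$\Big|\int\langle a_I,d\tilde\gamma\rangle\Big|\le C\delta_F(2r)|B|^{1/p'}\|\nabla\tilde\gamma\|_p .$$
It remains to find such a form with $d\tilde\gamma=d\gamma$ and $\|\nabla\tilde\gamma\|_p\le C\Lambda|B|^{1/p}$. For this we may scale to $r=\Lambda=1$.

Let $V$ be the componentwise Newtonian potential of $\gamma$, so that $(dd^*+d^*d)V=\gamma$. Then $dV$ is the potential of $d\gamma$. The Calderón–Zygmund estimates bound both $V$ and $dV$ in $W^{2,p}(2B)$. Choose $\chi\in C_c^\infty(2B)$ equal to $1$ on $B$. Then
$$\tilde\gamma=\gamma-d(\chi\,d^*V)=\chi\,d^*dV-d\chi\wedge d^*V$$
has the required properties. ∎

**Lemma 10.** Let $v$ and $\tilde v$ be $C\lambda^{1/p}$-Lipschitz maps on $\mathbb R^n$ that agree outside a bounded open set $O$. Then there are balls $B_j$, of radii $r_j$, with $2B_j\subset O$ and $\sum|B_j|\le C|O|$, and a decomposition $F[\tilde v]-F[v]=\sum_jh_j$ such that
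$$h_j=0\text{ outside }B_j,\qquad|h_j|\le C\lambda,\qquad\Big|\int h_j\Big|\le C\lambda\,\delta_F(2r_j)|B_j| .$$

*Proof.* By telescoping, $d\tilde v^I-dv^I=d\gamma_I$, where
$$\gamma_I=\sum_{l=1}^p(-1)^{l-1}(\tilde v^{i_l}-v^{i_l})\,dv^{i_1}\wedge\dots\wedge dv^{i_{l-1}}\wedge d\tilde v^{i_{l+1}}\wedge\dots\wedge d\tilde v^{i_p}.$$
Thus $|\gamma_I|\le C\lambda\operatorname{dist}(\cdot,O^c)$ and $|d\gamma_I|\le C\lambda$.

Take a Whitney covering of $O$ by balls $B_j$ with bounded overlap, such that $2B_j\subset O$ and $\operatorname{dist}(\cdot,O^c)\le Cr_j$ on $B_j$. Let $\zeta_j\in C_c^\infty(B_j)$ be an associated partition of unity, with $|\nabla\zeta_j|\le C/r_j$. Put
$$h_j=\sum_I\langle a_I,d(\zeta_j\gamma_I)\rangle.$$
The decomposition holds in $O$, and both sides vanish a.e. outside $O$. The pointwise bound is immediate, and Lemma 9 gives the bound on $\int h_j$. ∎

We apply Lemma 10 as follows. Let $u\in C_c^\infty(\mathbb R^n)$, $\lambda_k=2^k\lambda_0$ and $O_k=\{H>\lambda_k\}$. These sets are bounded and open, and they are empty for large $k$. We have
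$$F[u]=F[u_{\lambda_0}]+\sum_{k\ge0}\big(F[u_{\lambda_{k+1}}]-F[u_{\lambda_k}]\big),\qquad\sum_{k\ge0}\lambda_k|O_k|\le2\int H.\tag{7}$$
Lemma 10 applies to the $k$-th difference with $O=O_k$ and $\lambda=\lambda_k$.

**Proposition 11.** $C^{-1}\delta_F(r/2)\le\kappa_{\pm F}(r)\le C\delta_F(2r)$.

*Proof. Upper bound.* Let $B$ have radius $r$, and let $u\in C_c^\infty(B)$ satisfy $\|\nabla u\|_p\le1$. Put $\lambda_0=1/|B|$. A ball that is centered outside $2B$ and meets $B$ has radius at least $r$. By Jensen's inequality, $H\le\lambda_0$ outside $2B$.

Hence $O_k\subset2B$ for all $k$, and $u_{\lambda_0}=0$ outside $2B$. Apply Lemma 10 to the differences in (7), and also to the pair $0,u_{\lambda_0}$ with $O=2B$. This gives
$$\Big|\int F[u]\Big|\le C\delta_F(2r)\Big(\lambda_0|2B|+\sum_k\lambda_k|O_k|\Big)\le C\delta_F(2r).$$

*Lower bound.* As $\varepsilon$ runs through the diagonal $m\times m$ matrices with diagonal entries $\pm1$, we have $\sum_\varepsilon F(x,\varepsilon A)=0$. So $\kappa_{-F}\le(2^m-1)\kappa_F$, and the same holds with $F$ and $-F$ interchanged.

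Let $B$ have center $x_0$ and radius at most $r/2$. Let $|A|\le1$, and let $g\in W^{1,p}_0(B)$ satisfy $\|\nabla g\|_p^p\le|B|$. Cutting off $A(x-x_0)$ gives $v\in C_c^\infty(2B)$ with $\nabla v=A$ on $B$ and $|\nabla v|\le C$.

The polynomial $P(t)=\int F[v+tg]$ has degree at most $p$, and $|P|\le C\kappa_F(r)|B|$ on $[-1,1]$. Therefore
$$\Big|\int_\Omega D_AF(x,A)\cdot\nabla g\Big|=|P'(0)|\le C\kappa_F(r)|B|.\qquad∎$$

**Part 2** of Theorem 3 follows from Proposition 11 and Theorem 4.

### Part 1

Clearly (b) implies upper semicontinuity.

Suppose that $\delta_F(0+)>0$. By Proposition 11 there are maps $w_k$, supported in balls $B_k$ whose radii tend to $0$, with $\|\nabla w_k\|_p\le1$ and $\int F[w_k]\ge c>0$. Then $w_k\rightharpoonup0$. The functions $f[w_k]-f[0]-F[w_k]$ vanish outside $B_k$ and are bounded in $L^{p/q}$, so they tend to $0$ in $L^1$. Thus upper semicontinuity fails.

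Now suppose that $\delta_F(0+)=0$, and let $u_k\rightharpoonup u$. Extend these maps by the linear extension operator, and fix a ball $D\supset\overline\Omega$. It suffices to prove the assertions along a further subsequence of any given subsequence.

By the decomposition lemma [FMP, Lemma 1.2], along a subsequence there are $z_k\in W^{1,p}(D)$ such that $(|\nabla z_k|^p)$ is equi-integrable and the sets $G_k=\{z_k\ne u_k\}\subset D$ satisfy $|G_k|\to0$. By Poincaré's inequality $(z_k)$ is bounded in $W^{1,p}(D)$, so $z_k\rightharpoonup u$.

The minors of $\nabla z_k$ of order at most $p$ converge to those of $\nabla u$ in distributions, by the classical weak continuity of minors. They are equi-integrable, so they also converge weakly in $L^1(D)$. Hence
$$f[z_k]\rightharpoonup f[u]\quad\text{in }L^1(\Omega).\tag{8}$$

Let $w_k=\chi(u_k-z_k)$, where $\chi\in C_c^\infty(D)$ equals $1$ on $\Omega$. Lemma 7 for $\pm F$ and Proposition 11 give $\int F[w_k]\to0$. Moreover, $F[w_k]=0$ a.e. outside $G_k$, and on $\Omega$
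$$|f[u_k]-F[w_k]|\le C(1+|\nabla u_k|)^q+C(|\nabla u_k|+|\nabla z_k|)^{p-1}|\nabla z_k| .$$
By Hölder's inequality and equi-integrability, the integral of the right side over $G_k$ tends to $0$. Thus
$$\int_{G_k}f[u_k]\to0,\qquad\int_{G_k}|f[z_k]|\to0 .\tag{9}$$
Since $f[u_k]=f[z_k]$ a.e. outside $G_k$, (8) and (9) give $\int f[u_k]\to\int f[u]$.

If $\eta\in C(\overline\Omega)$ has modulus of continuity $\omega_\eta$, freezing $\eta$ on each ball shows that
$$\delta_{\eta F}(r)\le\|\eta\|_\infty\delta_F(r)+C\omega_\eta(2r).$$
So the preceding argument applies to $\eta f$, which proves (b).

Finally, if $(f[u_k]^-)$ is equi-integrable, then (9) gives
$$\int_{G_k}|f[u_k]|=\int_{G_k}f[u_k]+2\int_{G_k}f[u_k]^-\to0.$$
Hence $f[u_k]-f[z_k]\to0$ in $L^1$, and (8) gives weak convergence in $L^1$.

### Part 3

Fix $0\le\varphi\in C_c^\infty(B(0,1))$ with integral $1$, equal to a positive constant on $B(0,1/2)$. We use Goldberg's norm
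$$\|h\|_{h^1}=\Big\|\sup_{0<t<1}|\varphi_t*h|\Big\|_{L^1},\qquad\varphi_t=t^{-n}\varphi(\cdot/t).$$
By the maximal theorem, functions supported in $\overline\Omega$ and bounded in $L^{p/q}$ are bounded in $h^1$. So we may assume that $f=F$.

Let $h$ be bounded and supported in $B=B(x_0,r)$, where $r\le1/4$. We claim that
$$c\log\frac1{4r}\,\Big|\int h\Big|\le\|h\|_{h^1}\le C\|h\|_\infty|B|+C\log\frac1r\,\Big|\int h\Big| .\tag{10}$$
Write $\varrho=|x-x_0|$. If $r<\varrho<1/4$, the choice $t=4\varrho$ gives $\varphi_t*h(x)=c\varrho^{-n}\int h$. Integrating proves the lower bound.

For the upper bound, the maximal function is at most $\|h\|_\infty$ on $2B$ and vanishes for $\varrho\ge2$. For $2r\le\varrho<2$ only $t\ge\varrho/2$ contributes, and then
$$|\varphi_t*h(x)|\le C\varrho^{-n}\Big|\int h\Big|+Cr\varrho^{-n-1}\|h\|_1.$$
Integrating proves (10).

If $u\mapsto F[u]$ is bounded into $h^1$ on bounded sets, the lower bound in (10) shows that $\kappa_F$ is log-small. By Proposition 11, so is $\delta_F$.

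Conversely, let $\delta_F$ be log-small, and let $u\in C_c^\infty(\mathbb R^n)$ satisfy $\|\nabla u\|_p\le1$. In (7), take $\lambda_0$ to be a constant so large that $|O_0|\le|B(0,1/2)|$. All the Whitney balls then have radius at most $1/4$.

The term $F[u_{\lambda_0}]$ is bounded and supported in $\overline\Omega$, so its $h^1$ norm is at most $C$. By (10), each piece $h_j$ of the $k$-th difference satisfies $\|h_j\|_{h^1}\le C\lambda_k|B_j|$. Summing and using (7) gives $\|F[u]\|_{h^1}\le C$. The general case follows by extension, homogeneity, density and Fatou's lemma. ∎

## 6. Proofs of Theorem 1 and Corollary 2

### Sufficiency of (a)

Fix $|A|\le1$ and put $S(x)=D_AF(x,A)$. By (a), $S\nu=0$ a.e. on $\partial\Omega$. Let $B$ be a ball of radius at most $r$ that contains a point $\bar x\in\Omega$, and let $g\in C_c^\infty(B)$. The divergence theorem gives
$$\int_\Omega S\cdot\nabla g=\int_\Omega(S-S(\bar x))\cdot\nabla g+\int_{\partial\Omega}g\cdot(S(\bar x)-S)\nu\,d\mathcal H^{n-1}.$$
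The boundary is covered by finitely many Lipschitz graphs. Integrating along lines transversal to these graphs gives $\int_{\partial\Omega}|g|\le C\int_{\mathbb R^n}|\nabla g|$. Hence
$$\Big|\int_\Omega S\cdot\nabla g\Big|\le C\omega(2r)\|\nabla g\|_1\le C\omega(2r)|B|^{1/p'}\|\nabla g\|_p .$$
Thus $\delta_F(r)\le C\omega(2r)$. Theorem 3, applied to $f$ and to $F$, now gives (b), (c), the weak $L^1$ convergence and $(M_\psi)$.

### Necessity of (a)

We construct concentrating maps that respect the sign condition.

**Lemma 12.** Let $F$ have continuous coefficients. Suppose that $\partial\Omega$ is differentiable at $x_0$ and that the identity in (a) fails there. Then there are $c,C>0$ and, for all small $r$, Lipschitz maps $u_r$ supported in $B(x_0,Cr)$ such that:

* $\|u_r\|_{W^{1,p}(\mathbb R^n)}\le C$ and $F[u_r]\ge0$;
* $F[u_r]\ge cr^{-n}$ on a ball in $\Omega$ of radius $r/4$, at distance at least $r/8$ from $\partial\Omega$.

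*Proof.* Orthogonal changes of variables preserve (N), so assume that $x_0=0$ and $\nu(0)=-e_1$. Then $F(0,\cdot)$ depends on the first column. After relabeling the rows and the other columns, the minor with rows and columns $1,\dots,p$ has a coefficient $c_0\ne0$ at $0$.

Write $x=(y,z)\in\mathbb R^p\times\mathbb R^{n-p}$, omitting $z$ if $p=n$. Choose $Q\in O(p)$ with $\det Q=-\operatorname{sgn}c_0$. For $0<\epsilon\le1$ put
$$Y=y+e_1,\qquad\rho=(3-|Y|-\epsilon|z|)^+,\qquad U=\Big(\frac{\rho\,QY}{\max(|Y|,1/2)},\,0\Big)\in\mathbb R^p\times\mathbb R^{m-p}.$$
The map $U$ is Lipschitz and has compact support.

On $\{x_1>-1/2\}$ we have $|Y|>1/2$. Let $\beta$ be the Hodge dual of $d|Y|$ in the $y$ variables. Then $|\beta|=1$ and $d|Y|\wedge\beta=dy^1\wedge\dots\wedge dy^p$. Polar coordinates give, a.e. on this half-space,
$$dU^1\wedge\dots\wedge dU^p=\det Q\,\Big(\frac\rho{|Y|}\Big)^{p-1}d\rho\wedge\beta=\operatorname{sgn}c_0\,\Big(\frac\rho{|Y|}\Big)^{p-1}\big(dy^1\wedge\dots\wedge dy^p+\epsilon\,d|z|\wedge\beta\big).$$
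All other forms $dU^I$ vanish. Fix $\epsilon$ small. By continuity of the coefficients, for all $\xi\in\overline\Omega$ near $0$,
$$F(\xi,\nabla U(x))\ge\frac{|c_0|}2\Big(\frac\rho{|Y|}\Big)^{p-1}\qquad\text{for a.e. }x\text{ with }x_1>-\tfrac12 .$$

Since $\partial\Omega$ is differentiable at $0$, for small $r$ we have
$$r^{-1}\Omega\cap\operatorname{supp}U\subset\{x_1>-\tfrac12\},\qquad B(e_1/2,3/8)\subset r^{-1}\Omega .$$
On $B(e_1/2,1/4)$ we have $\rho\ge1$ and $|Y|\le2$. So $u_r(x)=r^{1-n/p}U(x/r)$ has the stated properties. ∎

If (a) fails, then by Rademacher's theorem it fails at a point of differentiability of $\partial\Omega$. The maps of Lemma 12 satisfy $u_r\rightharpoonup0$, $F[u_r]\ge0$ and $\int F[u_r]\ge c'>0$. Hence (c) fails. Also $\kappa_F(0+)>0$, so (b) fails by Proposition 11 and Theorem 3.

### Optimality

Let $\Omega$ be the unit ball, and put
$$\omega(t)=\frac1{1+\psi(\log^+(1/t))},\qquad\omega(0)=0.$$
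This function is continuous, nondecreasing and $\psi$-small. Since $\psi'\le1$, the quotient $\omega(t)/t$ is nonincreasing, so $\omega$ is subadditive. Define
$$F_0(A)=\det(A_{ij})_{i,j\le p},\qquad F(x,A)=\omega(1-|x|)F_0(A).$$
The coefficient of $F$ has modulus $\omega$. It vanishes on $\partial\Omega$, so (a) holds. On the other hand, $F_0$ violates the identity in (a) at every boundary point with $\nu_1\ne0$.

Choose such points $x_j$, $j\ge1$, with pairwise disjoint neighborhoods. Apply Lemma 12 to $F_0$ at $x_j$, and multiply the resulting maps by a small positive constant depending on $j$. For all small $r$ this gives maps $u_{j,r}$, supported in the $j$-th neighborhood, with $\|u_{j,r}\|_{W^{1,p}}\le2^{-j}$ and $F[u_{j,r}]\ge0$. On a ball of radius $r/4$ they satisfy
$$F[u_{j,r}]\ge c_jr^{-n}\omega(r/8)\ge\tfrac18c_jr^{-n}\omega(r).$$
Because $n\ge2$ and $\omega(r)\ge1/(1+\log(1/r))$, the right side exceeds $1/r$ for small $r$. Therefore
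$$\int F[u_{j,r}]\,\Theta(F[u_{j,r}])\ge c_j'\,\omega(r)\Theta(1/r).$$
By the assumption on $\Theta$, we can choose $r=r_j$ so that the right side is at least $1$. The supports are disjoint, so $u=\sum_ju_{j,r_j}\in W^{1,p}$ satisfies $F[u]\ge0$ and $\int F[u]\Theta(F[u])=\infty$. This completes the proof of Theorem 1. ∎

Given any nondecreasing unbounded $\Theta$, the interpolation in Section 2, with $s_j$ chosen so that $\Theta(e^{s_j})\ge j^2$, produces a gauge to which this example applies. Hence no single superlinear bound holds for all the integrands of [KKK].

### Proof of Corollary 2

Let $n\ge3$. Choose a Lipschitz function $\eta\ge0$ that equals $1$ on $K$ and vanishes on $\{\nu\ne e_n\}$. Then $F=\eta\det'$ satisfies (N) and (a) with $m=p=n-1$, and its modulus is log-small. Theorem 1 with $\psi(s)=s$ gives the estimate. The best constant is finite and nondecreasing in $R$, so it has a continuous majorant.

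For $n=2$ we have $\det'\nabla u=\partial_1u$. Let $K$ be a closed square in $\Omega$ with sides parallel to the axes. Take $u=\int_0^{x_1}g$, where $0\le g\in L^1(\mathbb R)$ is not in $L\log L$ on the projection of $K$. Then $u\in W^{1,1}(\Omega)$, and the left side of the estimate is infinite. ∎

The flat situation of Corollary 2 can also be treated by even reflection and [CLMS]. That argument relies on constant coefficients and a flat boundary. The counterexample in [KKK, §4] concerns a weaker, anisotropic norm and is consistent with Corollary 2.
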